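\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\ind{\mathbf{1}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\cK{\mathcal{K}}
\newcommand*\cM{\mathcal{M}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\cU{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal multiplier theorems on $ax+b$ hypergroups]{Optimal spectral multiplier theorems and the Bochner--Riesz index on $ax+b$ groups and hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta=-\partial_u^2+e^{2u}L$, where $L$ is the Bessel operator of real dimension $\nu\geq1$ or the Laplacian on $\RR^\nu$. The multiplier theorems of Hebisch--Steger and Martini--Plewa for $\Delta$ require more than $3/2$ derivatives in $L^2$. We show that this requirement is unnecessary for weak type $(1,1)$ and $L^p$ bounds, and we determine the optimal thresholds for every $p$ and every $L^q$ Sobolev scale. For $q=2$ they are $1/2$ at low frequencies and $1/2+\nu|1/p-1/2|$ at high frequencies. As a consequence, the critical Bochner--Riesz index of $\Delta$ is $\nu|1/p-1/2|$ for all $\nu\geq 1$ and $p\in(1,\infty)$. In particular, the analogue of the Euclidean Bochner--Riesz conjecture fails for every $p\neq2$.
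\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix a real number $\nu\geq1$. We treat two settings at once.
\begin{itemize}
\item \emph{Hypergroup case}: $X$ is the half-line $X_\nu=[0,\infty)$, the measure $\mu$ is $\dd\mu_\nu(x)=x^{\nu-1}\,\dd x$, and $L$ is the Bessel operator $L_\nu=-\partial_x^2-(\nu-1)x^{-1}\partial_x$ with Neumann boundary condition.
\item \emph{Group case}: $\nu$ is an integer, $X=\RR^\nu$, the measure $\mu$ is Lebesgue measure, and $L=-\sum_j\partial_{x_j}^2$.
\end{itemize}
On $G=X\times\RR$, with the measure $\dd\bar\mu=\dd\mu(x)\,\dd u$, let
\[
\Delta=-\partial_u^2+e^{2u}L
\]
be the self-adjoint operator with quadratic form $\|\partial_uf\|_2^2+\|e^u\sqrt L f\|_2^2$. In the group case, $G$ is an $ax+b$ group with its right Haar measure and $\Delta$ is its distinguished Laplacian. In the hypergroup case we also write $G_\nu$, $\bar\mu_\nu$, $\Delta_\nu$; these are the objects studied by Martini and Plewa \cite{MP1,MP}. In both cases $G$ has exponential volume growth.

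Take $\chi\in C_c^\infty(0,\infty)$ with $\ind_{[1/2,2]}\leq\chi\leq\ind_{[1/4,4]}$. With $L^q_s$ denoting the Sobolev (Bessel potential) spaces on $\RR$, set
\[
\cN_{q,s_0,s_\infty}(F)=\sup_{0<t\leq1}\|F(t\cdot)\chi\|_{L^q_{s_0}}+\sup_{t\geq1}\|F(t\cdot)\chi\|_{L^q_{s_\infty}}.
\]
In the group case, Hebisch and Steger \cite[Theorem 2.4]{HS} proved that $F(\sqrt\Delta)$ is of weak type $(1,1)$ if $\cN_{2,s_0,s_\infty}(F)<\infty$ for some $s_0>3/2$ and $s_\infty>\max\{3,\nu+1\}/2$; see also \cite{MT,MOV}. Martini and Plewa \cite[Theorem 1.1]{MP} obtained the same conclusion on $G_\nu$ for $s_0>3/2$ and $s_\infty>(\nu+1)/2$. For $\nu<2$ they assume in addition that $\|F(t\cdot)\chi\|_{L^2_{s_0}}\lesssim t^{(2-\nu)/2}$ when $t\geq1$. Their theorem includes a bound from the Hardy space $H^1$ to $L^1$, for which they show that $3/2$ is optimal \cite[Proposition 5.5]{MP}.

Our main result shows that the number $3/2$ plays no role in weak type and $L^p$ estimates. For $p\in[1,\infty)$ let
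\[
\gamma_p=\left|\frac1p-\frac12\right|,\qquad
\|T\|_{[p]}=\begin{cases}\|T\|_{L^1\to L^{1,\infty}}&\text{if }p=1,\\ \|T\|_{L^p\to L^p}&\text{if }p>1.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $p\in[1,\infty)$ and $q\in[1,\infty]$, and suppose that
\begin{equation}\label{eq:thresholds}
s_0>\max\{1/q,\gamma_p\},\qquad s_\infty>\max\{1/q,\gamma_p\}+\nu\gamma_p.
\end{equation}
Then every bounded Borel function $F:[0,\infty)\to\CC$ satisfies
\begin{equation}\label{eq:main}
\|F(\sqrt\Delta)\|_{[p]}\lesssim\cN_{q,s_0,s_\infty}(F).
\end{equation}
If $\supp F\subseteq[0,\Lambda]$ with $\Lambda\geq1$, then also, for every $\varepsilon>0$,
\begin{equation}\label{eq:compact}
\|F(\sqrt\Delta)\|_{[p]}\lesssim_\varepsilon\Lambda^{\nu\gamma_p+\varepsilon}\,\cN_{q,s_0,s_0}(F).
\end{equation}
\end{thm}

For $q=2$, it follows that $F(\sqrt\Delta)$ is of weak type $(1,1)$ and bounded on all $L^p(G)$, $p\in(1,\infty)$, as soon as $\cN_{2,s_0,s_\infty}(F)<\infty$ for some
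\[
s_0>1/2,\qquad s_\infty>(\nu+1)/2.
\]
Compared with \cite{HS,MP}, this saves a full derivative at low frequencies for every $\nu$, and removes the additional high-frequency assumptions for $\nu<2$. Thus the Mihlin--H\"ormander threshold of an $ax+b$ group is always half its dimension. On the affine group of the line it is $1$ rather than $3/2$. The closest result that we know in this direction is due to Yang \cite{Ya} and concerns imaginary powers: in the group case, $\|\Delta^{it}\|_{[1]}\simeq(1+|t|)^{(\nu+1)/2}$ for all $\nu$, including $\nu=1$. For wave propagators, sharp regularity results are due to Wang and Yan \cite{WY1,WY2}.

Neither threshold in \eqref{eq:thresholds} can be lowered, whatever the values of $\nu$, $p$, $q$.

\begin{thm}\label{thm:sharp}
Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $s_0,s_\infty\geq0$. If \eqref{eq:main} holds for all $F\in C_c^\infty(0,\infty)$, then
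\[
s_0\geq\max\{1/q,\gamma_p\},\qquad s_\infty\geq\max\{1/q,\gamma_p\}+\nu\gamma_p.
\]
\end{thm}

The condition $s_\infty\geq(\nu+1)\gamma_p$ comes from the transplantation argument of \cite[Section 5.2]{MP}. The condition $s_\infty\geq1/q+\nu\gamma_p$ is of a different nature, since it is not necessary on $\RR^{\nu+1}$. It leads to the value of the Bochner--Riesz index.

\begin{cor}\label{cor:BR}
Let $p\in(1,\infty)$ and $\delta\geq0$. The operators $(1-t\Delta)_+^\delta$, $t>0$, are uniformly bounded on $L^p(G)$ if $\delta>\nu\gamma_p$, and are not uniformly bounded if $\delta<\nu\gamma_p$. Each of them is bounded on $L^p(G)$ and of weak type $(1,1)$ whenever $\delta>0$.
\end{cor}

The conjectured index on $\RR^{\nu+1}$ is $((\nu+1)\gamma_p-1/2)_+$, which is smaller than $\nu\gamma_p$ for all $p\in(1,\infty)\setminus\{2\}$. For example, the $L^4$ index is $0$ on the plane \cite{CS} and $1/4$ on the affine group of the line. When $\nu\geq2$, the sufficiency of $\delta>\nu\gamma_p$ and of the high-frequency condition in \eqref{eq:thresholds} can also be deduced from \cite{HS,MP} by interpolation; for these two statements the new point is their optimality.

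Optimality is meant here in the same sense as in \cite{MP}. We do not decide in general what happens when equality holds in \eqref{eq:thresholds}, or when $\delta=\nu\gamma_p$.

\subsection{Proof strategy}

Suppose that the Fourier transform of $F$ is supported in $[-R,R]$, with $R\geq1$. The arguments of \cite{HS,MOV,MP} rest on the bound $\|k\|_1\lesssim R^{3/2}\|k\|_2$ for the convolution kernel $k$ of $F(\sqrt\Delta)$. This bound cannot be improved. However, the mass of $k$ is spread over about $R$ dyadic shells in the variable $x$, and each shell carries only $O(R^{1/2}\|k\|_2)$. If a function has mean zero in $x$ for each fixed $u$, then only logarithmically many shells matter (Section \ref{s:horizontal}).

To create such cancellation, we first apply the Calder\'on--Zygmund decomposition of \cite{HS,MP}. At each scale we then decompose the bad part again, in the variable $x$ alone. The good part of this second decomposition is controlled only in $L^2(X;L^1(\RR))$. In Section \ref{s:mixed} we estimate $F(\sqrt\Delta)$ from that space to $L^2(G)$, by writing the generalised eigenfunctions of $\Delta$ as superpositions of complex powers of $L$. Theorem \ref{thm:main} is proved in Section \ref{s:mult}.

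Treating part of the bad function in $L^2$ is an idea of Fefferman \cite{Fe} and Christ \cite{Ch}. Cancellation in $x$ was used for Riesz transforms on $ax+b$ groups in \cite{GS,Ma}, and the horizontal and vertical directions are also treated separately in \cite{Ya}. Viewing operators on $G$ as operator-valued functions of $L$ follows \cite{Ma,MP}.

The lower bounds are in Section \ref{s:sharp}. A wave of frequency $\lambda$ coming from $u=-\infty$ is reflected by the potential $e^{2u}L$, and the reflection acts on its profile in $x$ as a unimodular multiple of $L^{-i\lambda}$. The reflection takes a time of order $\log\lambda$. Hence a bump of width $1/\log\lambda$ at frequency $\lambda$ inherits the $L^p$ norm $\lambda^{\nu\gamma_p}$ of the imaginary power (cf.\ \cite{SW}).

\subsection*{Notation}
We let $\NN=\{0,1,\dots\}$ and $a_+=\max\{a,0\}$. Implicit constants may depend on $\nu$, on Lebesgue and smoothness exponents, and on fixed cutoffs. As in \cite{MP}, $\lambda^{[a,b]}$ stands for $\lambda^a$ if $\lambda\leq1$ and for $\lambda^b$ if $\lambda\geq1$. Note that
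\begin{equation}\label{eq:power}
(\lambda\tau)^{[a,b]}\leq\lambda^{[a,b]}\max\{\tau^a,\tau^b\},\qquad\lambda,\tau>0.
\end{equation}
The class $\cE_R$ consists of the even Schwartz functions on $\RR$ with Fourier transform supported in $[-R,R]$. Multipliers are extended to $\RR$ as even functions.

\section{Preliminaries}\label{s:prelim}

\subsection{Kernel formulas}

The distance $\varrho$ on $G$ is given by
\[
\cosh\varrho((x,u),(y,v))=\cosh(u-v)+\frac{|x-y|^2}{2e^{u+v}}.
\]
In particular it dominates $|u-v|$.

For a function $\kappa$ on $[0,\infty)$ and $x,y\in X$, we define $\kappa[x,y]$ as follows. In the group case, $\kappa[x,y]=S_\nu^{-1}\kappa(|x-y|)$, where $S_\nu=2\pi^{\nu/2}/\Gamma(\nu/2)$. In the hypergroup case, $\kappa[x,y]$ is the Hankel translate $\tau_\nu^{[y]}\kappa(x)$, which is an average of $\kappa$ over $[|x-y|,x+y]$. In both cases $\kappa[x,y]$ depends only on the restriction of $\kappa$ to $[|x-y|,\infty)$, and
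\begin{equation}\label{eq:transl}
\int_X|\kappa[x,y]|\,\dd\mu(x)\leq\int_0^\infty|\kappa|\,\dd\mu_\nu,\qquad|\nabla_y\kappa[x,y]|\leq|\kappa'|[x,y].
\end{equation}
The second inequality holds if $\kappa$ extends to an even $C^1$ function; see \cite[Section 2.1 and Lemma 2.3(ii)]{MP}.

Let $k_F^\nu$ be the convolution kernel of $F(\sqrt{\Delta_\nu})$ on $G_\nu$. Its norms are always taken with respect to $\bar\mu_\nu$. We quote the following facts from \cite[Proposition 2.4, Lemma 2.5, Sections 2.2--2.3 and Proposition 5.1]{MP} and \cite[Lemma 4.17]{MP1}.

\begin{prop}\label{prop:known}
Let $F\in\cE_R$ with $R>0$. The function $e^{\nu u/2}k_F^\nu(x,u)$ is continuous, depends only on $r=\varrho((x,u),(0,0))$, and vanishes for $r>R$. Moreover,
\begin{equation}\label{eq:known}
\|k_F^\nu\|_2^2\lesssim\int_0^\infty|F(\lambda)|^2\lambda^{[2,\nu]}\,\dd\lambda,\qquad
\|k_F^\nu\|_1\lesssim R^{[(\nu+1)/2,3/2]}\|k_F^\nu\|_2.
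\end{equation}
In both settings the integral kernel of $F(\sqrt\Delta)$ is
\begin{equation}\label{eq:kernel}
\cK_F(x,u;y,v)=\kappa_{u,v}[x,y],\qquad\kappa_{u,v}(s)=e^{-\nu v}k_F^\nu(e^{-v}s,u-v).
\end{equation}
It vanishes when $\varrho((x,u),(y,v))>R$, and $\|F(\sqrt\Delta)\|_{L^1\to L^1}\leq\|k_F^\nu\|_1$.
\end{prop}

We also need the identity
\begin{equation}\label{eq:shift}
\partial_xk_F^\nu(x,u)=-\nu x\,k_F^{\nu+2}(x,u).
\end{equation}
For $F(\lambda)=e^{-t\lambda^2}$ this is \cite[Lemma 4.3]{MP}. After integration in $x$ over a bounded interval, both sides are continuous functionals of the even Schwartz function $F$, by \cite[Lemma 2.5]{MP}. Gaussians span a dense subspace of the even Schwartz functions, so \eqref{eq:shift} holds for all of them (cf.\ the proof of \cite[Corollary 2.10]{MP}).

\subsection{Calder\'on--Zygmund theory}

The next statement is proved in \cite[Proposition 3.5 and Theorem 3.11]{MP} for hypergroups, and in \cite[Lemma 5.1]{HS} and \cite[Theorem 3.20]{MOV} for groups. The sets $P_i$ are disjoint because they come from a stopping time.

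\begin{prop}\label{prop:CZ}
Let $f\in L^1\cap L^2(G)$ and $\alpha>0$. Then $f=g+\sum_ib_i$, where $\|g\|_\infty\lesssim\alpha$ and $\sum_i\|b_i\|_1\lesssim\|f\|_1$. Each $b_i$ has integral zero and vanishes outside a set $P_i$ contained in a ball of radius $Cr_i$. The $P_i$ are pairwise disjoint, and their open $r_i$-neighbourhoods $P_i^*$ satisfy $\sum_i\bar\mu(P_i^*)\lesssim\|f\|_1/\alpha$.
\end{prop}

In particular $\|g\|_2^2\lesssim\alpha\|f\|_1$, and every subseries of $\sum_ib_i$ converges in $L^1\cap L^2(G)$. The $L^1$ gradient bound for the heat kernel (\cite[Lemma 2.2 and Corollary 4.5]{MP}, \cite[Section 4]{MOV}) gives
\begin{equation}\label{eq:heat}
\|e^{-t\Delta}b_i\|_1\lesssim r_it^{-1/2}\|b_i\|_1,\qquad t>0.
\end{equation}

\subsection{Diagonalisation of \texorpdfstring{$\Delta$}{the Laplacian}}

Let $K_{i\lambda}$ be the modified Bessel function of the second kind, and define the real-valued functions
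\[
\psi_\lambda(z)=\pi^{-1}\sqrt{2\lambda\sinh(\pi\lambda)}\,K_{i\lambda}(z),\qquad\lambda,z>0.
\]
The Kontorovich--Lebedev transform $g\mapsto\int\psi_\lambda(e^v)g(v)\,\dd v$ is unitary from $L^2(\RR)$ onto $L^2((0,\infty),\dd\lambda)$ and turns $-\partial_v^2+e^{2v}$ into multiplication by $\lambda^2$; see \cite[Chapter 2]{Yak}.

Write $\hat g$ for the unitary Hankel or Fourier transform of $g$ in the variable $x$. This transform turns $\Delta$ into $-\partial_v^2+|\xi|^2e^{2v}$, which is a translate of the previous operator. Hence
\[
\cU g(\xi,\lambda)=\int_\RR\psi_\lambda(|\xi|e^v)\,\hat g(\xi,v)\,\dd v
\]
defines a unitary operator $\cU:L^2(G)\to L^2(X\times(0,\infty))$, and
\begin{equation}\label{eq:diag}
\cU F(\sqrt\Delta)g(\xi,\lambda)=F(\lambda)\,\cU g(\xi,\lambda).
\end{equation}

\section{A horizontal H\"ormander condition}\label{s:horizontal}

\begin{lm}\label{lm:shell}
For all $F\in\cE_R$ and $\rho>0$,
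\[
\int_\RR\int_\rho^{2\rho}|k_F^\nu(x,u)|\,\dd\mu_\nu(x)\,\dd u\lesssim R^{1/2}\|k_F^\nu\|_2.
\]
\end{lm}
\begin{proof}
Geodesic polar coordinates $r>0$, $\theta\in(0,\pi)$ on $G_\nu$ are given by
\[
e^{-u}=\cosh r-\sinh r\cos\theta,\qquad xe^{-u}=\sinh r\sin\theta,
\]
and the hyperbolic area element is $e^{-u}\,\dd x\,\dd u=\sinh r\,\dd r\,\dd\theta$. Writing $k_F^\nu=e^{-\nu u/2}H(r)$, we obtain
\[
|k_F^\nu|^2\,\dd\bar\mu_\nu=|H(r)|^2\sinh^\nu r\,\sin^{\nu-1}\theta\,\dd r\,\dd\theta.
\]
Also $x\leq\sin\theta/(1-\cos\theta)=\cot(\theta/2)\leq2/\theta$. So $x\geq\rho$ forces $\theta\leq2/\rho$, and
\[
\int_{\{x\geq\rho\}}|k_F^\nu|^2\,\dd\bar\mu_\nu\lesssim\rho^{-\nu}\|k_F^\nu\|_2^2.
\]
The kernel vanishes for $|u|>R$, and $[\rho,2\rho]\times[-R,R]$ has measure $O(\rho^\nu R)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:horm}
Let $F\in\cE_R$, $A\geq1$ and $\rho>0$. For all $v\in\RR$ and $y,y_0\in X$ with $|y-y_0|\leq\rho$,
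\begin{multline*}
\int_\RR\int_{|x-y_0|>2\rho}|\cK_F(x,u;y,v)-\cK_F(x,u;y_0,v)|\,\dd\mu(x)\,\dd u\\
\lesssim\log(2A)\,R^{1/2}\|k_F^\nu\|_2+A^{-1}\big(\|k_F^\nu\|_1+\|k_F^{\nu+2}\|_1\big).
\end{multline*}
\end{prop}
\begin{proof}
Take a smooth $\eta$ with $\ind_{[-1,1]}\leq\eta\leq\ind_{[-2,2]}$. Split $\kappa=\kappa_{u,v}$ as $\kappa_1+\kappa_2$, where $\kappa_1(s)=\eta(s/(A\rho))\kappa(s)$.

On the domain of integration both $|x-y|$ and $|x-y_0|$ exceed $\rho$. By \eqref{eq:transl}, the contribution of $\kappa_1$ to the inner integral is at most $2\int_\rho^{2A\rho}|\kappa|\,\dd\mu_\nu$. By \eqref{eq:kernel} and Lemma \ref{lm:shell},
\[
\int_\RR\int_\rho^{2A\rho}|\kappa_{u,v}|\,\dd\mu_\nu\,\dd u=\int_\RR\int_{e^{-v}\rho}^{2Ae^{-v}\rho}|k_F^\nu|\,\dd\mu_\nu\,\dd u\lesssim\log(2A)\,R^{1/2}\|k_F^\nu\|_2.
\]

For $\kappa_2$ we integrate the gradient bound in \eqref{eq:transl} along the segment from $y_0$ to $y$. The contribution to the inner integral is at most
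\[
\rho\int_0^\infty|\kappa_2'|\,\dd\mu_\nu\lesssim A^{-1}\int_0^\infty\big(|\kappa(s)|+s|\kappa'(s)|\big)\,\dd\mu_\nu(s).
\]
By \eqref{eq:kernel} and \eqref{eq:shift}, the integral in $u$ of the right-hand side equals $A^{-1}(\|k_F^\nu\|_1+\nu\|k_F^{\nu+2}\|_1)$.
\end{proof}

\section{A mixed-norm estimate}\label{s:mixed}

For $\lambda>0$ set
\begin{align*}
\cM_\lambda(\zeta)&=\frac{\sqrt{2\lambda\sinh(\pi\lambda)}}{2\pi^2}\,2^{\zeta-2}\,\Gamma\Big(\frac{\zeta+i\lambda}2\Big)\Gamma\Big(\frac{\zeta-i\lambda}2\Big),\\
a_\lambda&=\frac{\sqrt{2\lambda\sinh(\pi\lambda)}}{2\pi}\,2^{i\lambda}\,\Gamma(i\lambda).
\end{align*}
Since $|\Gamma(i\lambda)|^2=\pi/(\lambda\sinh(\pi\lambda))$, we have $|a_\lambda|=(2\pi)^{-1/2}$.

\begin{lm}\label{lm:mellin}
For $\lambda,z>0$ and $0<\sigma\leq1/2$,
\begin{align}
\psi_\lambda(z)&=\int_\RR\cM_\lambda(\sigma+is)\,z^{-\sigma-is}\,\dd s\label{eq:right}\\
&=a_\lambda z^{-i\lambda}+\overline{a_\lambda}z^{i\lambda}+\int_\RR\cM_\lambda(-\sigma+is)\,z^{\sigma-is}\,\dd s.\label{eq:left}
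\end{align}
Moreover, uniformly in $\lambda>0$ and $0<|\sigma|\leq1/2$,
\begin{equation}\label{eq:mellinbd}
\int_\RR|\cM_\lambda(\sigma+is)|\,\dd s\lesssim(1+\lambda)^{1/2+\sigma}\log(2+\lambda/|\sigma|).
\end{equation}
\end{lm}
\begin{proof}
Formula \eqref{eq:right} is the inversion of the Mellin transform of $K_{i\lambda}$ \cite[(10.43.19)]{DLMF}. Moving the contour across the simple poles $\zeta=\pm i\lambda$ gives \eqref{eq:left}.

By $\Gamma(w)=\Gamma(w+1)/w$ and Stirling's formula, for $0<|\sigma|\leq1/2$ and $t\in\RR$,
\[
\Big|\Gamma\Big(\frac{\sigma+it}2\Big)\Big|\lesssim\frac{(1+|t|)^{(1+\sigma)/2}}{|\sigma|+|t|}\,e^{-\pi|t|/4}.
\]
As $|s+\lambda|+|s-\lambda|=2\max\{|s|,\lambda\}$, it follows that
\[
|\cM_\lambda(\sigma+is)|\lesssim\frac{\lambda}{(1+\lambda)^{1/2}}\,e^{-\pi(|s|-\lambda)_+/2}\prod_\pm\frac{(1+|s\pm\lambda|)^{(1+\sigma)/2}}{|\sigma|+|s\pm\lambda|}.
\]
This bound is even in $s$, so it suffices to integrate over $s\geq0$. If $\lambda\leq1$, the integral is at most a constant times
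\[
\int_0^\infty\frac{\lambda\,\dd s}{(s+\lambda)(|\sigma|+|s-\lambda|)}\leq\int_0^{2\lambda}\frac{\dd s}{|\sigma|+|s-\lambda|}+\int_{2\lambda}^\infty\frac{2\lambda}{s^2}\,\dd s\lesssim\log(2+\lambda/|\sigma|).
\]
If $\lambda\geq1$, the factor involving $s+\lambda$ is $O(\lambda^{(\sigma-1)/2})$. With $t=s-\lambda$, the integral is at most a constant times
\[
\lambda^{\sigma/2}\int_{-\lambda}^\infty e^{-\pi t_+/2}\frac{(1+|t|)^{(1+\sigma)/2}}{|\sigma|+|t|}\,\dd t\lesssim\lambda^{\sigma/2}\big(\log(1/|\sigma|)+\lambda^{(1+\sigma)/2}\big).
\]
In both cases \eqref{eq:mellinbd} follows.
\end{proof}

Let $\|g\|_{2,1}$ denote the $L^2(X)$ norm of $x\mapsto\int_\RR|g(x,v)|\,\dd v$.

\begin{prop}\label{prop:mixed}
Let $g\in L^2(G)$ be supported in $X\times I$, where $I$ is an interval of length $R\geq1$. For every bounded Borel function $F$,
\[
\|F(\sqrt\Delta)g\|_2^2\lesssim\|g\|_{2,1}^2\int_0^\infty|F(\lambda)|^2(1+\lambda)\log^2(2+R\lambda)\,\dd\lambda.
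\]
\end{prop}
\begin{proof}
By \eqref{eq:diag}, it suffices to prove that, for each $\lambda>0$,
\begin{equation}\label{eq:trace}
\|\cU g(\cdot,\lambda)\|_{L^2(X)}\lesssim(1+\lambda)^{1/2}\log(2+R\lambda)\,\|g\|_{2,1}.
\end{equation}
Fix $v_0\in I$, let $\sigma=1/(2R)$, and put
\[
g_\zeta(x)=\int_Ie^{-\zeta(v-v_0)}g(x,v)\,\dd v.
\]
If $|\operatorname{Re}\zeta|\leq\sigma$, then $\|\hat g_\zeta\|_2=\|g_\zeta\|_2\leq e^{1/2}\|g\|_{2,1}$. Write $z=|\xi|e^{v_0}$. By Lemma \ref{lm:mellin} and Fubini's theorem, for almost every $\xi$,
\begin{align*}
\cU g(\xi,\lambda)&=\int_\RR\cM_\lambda(\sigma+is)z^{-\sigma-is}\hat g_{\sigma+is}(\xi)\,\dd s\\
&=a_\lambda z^{-i\lambda}\hat g_{i\lambda}(\xi)+\overline{a_\lambda}z^{i\lambda}\hat g_{-i\lambda}(\xi)+\int_\RR\cM_\lambda(-\sigma+is)z^{\sigma-is}\hat g_{-\sigma+is}(\xi)\,\dd s.
\end{align*}
Use the first expression on the set where $z\geq1+\lambda$, so that $z^{-\sigma}\leq(1+\lambda)^{-\sigma}$. Use the second on its complement, where $z^\sigma\leq(1+\lambda)^\sigma$. Minkowski's inequality and \eqref{eq:mellinbd} then give \eqref{eq:trace}.
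\end{proof}

\section{Proof of the multiplier theorem}\label{s:mult}

Let $\Phi_0\in\cE_{1/2}$ have a nonnegative, nonzero Fourier transform, and set $\Phi(\lambda)=\lambda^2\Phi_0(\lambda)$. Then $\Phi\in\cE_{1/2}$ is real-valued and positive on $(0,2]$, and
\begin{equation}\label{eq:LP}
\sup_{\lambda>0}\sum_{j\in\ZZ}\Phi(2^{-j}\lambda)^2<\infty.
\end{equation}
For $\ell\in\NN$, call $h=(h_j)_{j\in\ZZ}$ an \emph{$\ell$-sequence} if the $h_j$ are even functions in $L^2(\RR)$ with Fourier support in $[-2^\ell,2^\ell]$, and only finitely many are nonzero. We set
\[
S_j=(\Phi h_j)(2^{-j}\sqrt\Delta),\qquad T_j=(\Phi^2h_j)(2^{-j}\sqrt\Delta),\qquad T[h]=\sum_jT_j,
\]
and
\[
R_j=2^{\ell+1-j},\qquad w_{j,\ell}=2^{\ell/2}\,2^{\nu\min\{\ell,j_+\}/2},\qquad D=(\nu+3)/2.
\]
All constants below are independent of $\ell$, $j$ and $h$.

\subsection{Estimates at a single scale}

In this subsection $h$ is an $\ell$-sequence with
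\begin{equation}\label{eq:normal}
\sup_jw_{j,\ell}\|h_j\|_2\leq1.
\end{equation}
Fix $\Theta\in\cE_1$ and let $F=(\Theta h_j)(2^{-j}\cdot)$, which belongs to $\cE_{R_j}$. By \eqref{eq:known}, \eqref{eq:power} and the rapid decay of $\Theta$,
\begin{equation}\label{eq:L2}
\|k_F^\nu\|_2\lesssim(2^j)^{[3/2,(\nu+1)/2]}\|h_j\|_2.
\end{equation}
Using \eqref{eq:known} and \eqref{eq:power} again, we get $\|k_F^\nu\|_1\lesssim2^{\ell\max\{3,\nu+1\}/2}\|h_j\|_2$. The same argument applies with $\nu+2$ in place of $\nu$, so
\begin{equation}\label{eq:crude}
\|k_F^\nu\|_1+\|k_F^{\nu+2}\|_1\lesssim2^{D\ell}.
\end{equation}

\begin{lm}\label{lm:single}
Let $j\in\ZZ$, $\alpha>0$ and $B\in L^1\cap L^2(G)$. There are a decomposition $B=B'+B''$ in $L^1\cap L^2(G)$ and a set $E\subseteq G$ such that $\bar\mu(E)\lesssim\|B\|_1/\alpha$ and
\[
\|S_jB'\|_2^2\lesssim(1+\ell)^2\alpha\|B\|_1,\qquad\|T_jB''\|_{L^1(G\setminus E)}\lesssim(1+\ell)\|B\|_1.
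\]
\end{lm}
\begin{proof}
Write $R=R_j$ and $F=(\Phi^2h_j)(2^{-j}\cdot)$. If $j>\ell$, then $R\leq1$, and \eqref{eq:known} and \eqref{eq:L2} give $\|k_F^\nu\|_1\lesssim2^{\ell(\nu+1)/2}\|h_j\|_2\leq1$. In this case we take $B'=0$ and $E=\emptyset$.

Let now $j\leq\ell$. Then $R\geq2$, and \eqref{eq:normal} says that
\begin{equation}\label{eq:normal2}
2^\ell2^{\nu j_+}\|h_j\|_2^2\leq1.
\end{equation}
Partition $\RR$ into intervals $I$ of length $R$, and set $\beta_I(x)=\int_I|B(x,v)|\,\dd v$. Let $\mathcal Q_I$ be the family of maximal dyadic cubes (intervals, if $X=X_\nu$) on which the $\mu$-average of $\beta_I$ exceeds $\alpha R$. Since $\mu$ is doubling, these averages are $O(\alpha R)$. Moreover $\beta_I\leq\alpha R$ almost everywhere off these cubes, and $\sum_{Q\in\mathcal Q_I}\mu(Q)\leq\|\beta_I\|_1/(\alpha R)$.

Define
\[
B'(x,v)=\frac1{\mu(Q)}\int_QB(y,v)\,\dd\mu(y)\qquad\text{for }(x,v)\in Q\times I,\ Q\in\mathcal Q_I,
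\]
let $B'=B$ elsewhere, and let $B''=B-B'$. If $Q$ has centre $y_Q$ and diameter $\rho_Q$, put $Q^*=\{x\in X:|x-y_Q|\leq2\rho_Q\}$. The set
\[
E=\bigcup_I\bigcup_{Q\in\mathcal Q_I}Q^*\times3I
\]
has measure $O(\|B\|_1/\alpha)$.

Let $B_I'=B'\ind_{X\times I}$. Then $\int|B_I'(x,v)|\,\dd v\lesssim\alpha R$ for almost every $x$, and $\|B_I'\|_1\leq\|\beta_I\|_1$. Hence $\|B_I'\|_{2,1}^2\lesssim\alpha R\|\beta_I\|_1$. The functions $S_jB_I'$ are supported in the sets $X\times3I$, which have bounded overlap. By Proposition \ref{prop:mixed} and the substitution $\lambda=2^j\tau$,
\begin{align*}
\|S_jB'\|_2^2&\lesssim\alpha R\,\|B\|_1\,2^j\int_0^\infty|\Phi(\tau)h_j(\tau)|^2(1+2^j\tau)\log^2(2+2^{\ell+1}\tau)\,\dd\tau\\
&\lesssim(1+\ell)^2\,2^\ell2^{j_+}\|h_j\|_2^2\;\alpha\|B\|_1.
\end{align*}
Since $\nu\geq1$, the bound for $S_jB'$ follows from \eqref{eq:normal2}.

Next, $B''$ is the sum of the functions $b_{I,Q}=B''\ind_{Q\times I}$, and $\sum\|b_{I,Q}\|_1\leq2\|B\|_1$. For almost every $v$, the function $b_{I,Q}(\cdot,v)$ has integral zero. Therefore
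\[
T_jb_{I,Q}(x,u)=\int_G\big(\cK_F(x,u;y,v)-\cK_F(x,u;y_Q,v)\big)\,b_{I,Q}(y,v)\,\dd\bar\mu(y,v).
\]
This function is supported in $X\times3I$, so only points with $x\notin Q^*$ contribute to its norm in $L^1(G\setminus E)$. We apply Proposition \ref{prop:horm} with $A=2^{D\ell}$. By \eqref{eq:L2} and \eqref{eq:normal2},
\[
R^{1/2}\|k_F^\nu\|_2\lesssim2^{\ell/2}(2^j)^{[1,\nu/2]}\|h_j\|_2\leq1.
\]
Together with \eqref{eq:crude}, this gives $\|T_jb_{I,Q}\|_{L^1(G\setminus E)}\lesssim(1+\ell)\|b_{I,Q}\|_1$. Summing over $I$ and $Q$ completes the proof.
\end{proof}

\subsection{Summation over scales and interpolation}

\begin{prop}\label{prop:weak}
For every $\ell$-sequence $h$,
\[
\|T[h]\|_{[1]}+\|T[h]\|_{[2]}\lesssim(1+\ell)^3\sup_jw_{j,\ell}\|h_j\|_2.
\]
\end{prop}
\begin{proof}
We may assume \eqref{eq:normal}. Then $\|h_j\|_\infty\lesssim2^{\ell/2}\|h_j\|_2\leq1$, so $\|T[h]\|_{[2]}\lesssim1$ by \eqref{eq:LP}.

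Decompose $f\in L^1\cap L^2(G)$ at height $\alpha$ as in Proposition \ref{prop:CZ}. Then $\|T[h]g\|_2^2\lesssim\alpha\|f\|_1$. We divide the terms $T_jb_i$ into three groups.

If $2^jr_i>2^{\ell+1}$, then $R_j<r_i$, and $T_jb_i$ vanishes outside $P_i^*$.

Consider next the terms with $2^jr_i<2^{-D\ell}$. With $\Theta(\lambda)=(1+\lambda^2)\Phi(\lambda)^2$, we have
\[
T_j=(\Theta h_j)(2^{-j}\sqrt\Delta)\int_0^\infty e^{-t}e^{-t4^{-j}\Delta}\,\dd t.
\]
So \eqref{eq:crude} and \eqref{eq:heat} give $\|T_jb_i\|_1\lesssim2^{D\ell}2^jr_i\|b_i\|_1$. The sum of all these terms has $L^1$ norm $O(\|f\|_1)$.

The remaining terms add up to $\sum_jT_jB_j$, where $B_j$ is the sum of the $b_i$ with $2^{-D\ell}\leq2^jr_i\leq2^{\ell+1}$. Each $i$ occurs for $O(1+\ell)$ values of $j$, so $\sum_j\|B_j\|_1\lesssim(1+\ell)\|f\|_1$. Apply Lemma \ref{lm:single} to each $B_j$, obtaining $B_j'$, $B_j''$ and $E_j$, and let $E=\bigcup_jE_j$. Then
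\[
\bar\mu(E)\lesssim(1+\ell)\frac{\|f\|_1}\alpha,\qquad\Big\|\sum_jT_jB_j''\Big\|_{L^1(G\setminus E)}\lesssim(1+\ell)^2\|f\|_1.
\]
Since $T_j=\Phi(2^{-j}\sqrt\Delta)S_j$, it follows from \eqref{eq:diag}, \eqref{eq:LP} and the Cauchy--Schwarz inequality that
\[
\Big\|\sum_jT_jB_j'\Big\|_2^2\lesssim\sum_j\|S_jB_j'\|_2^2\lesssim(1+\ell)^3\alpha\|f\|_1.
\]
Chebyshev's inequality, applied outside $E\cup\bigcup_iP_i^*$, now yields $\bar\mu\{|T[h]f|>\alpha\}\lesssim(1+\ell)^3\|f\|_1/\alpha$.
\end{proof}

Fix $\varphi\in\cE_1$ with Fourier transform equal to $1$ on $[-1/2,1/2]$, and set $\varphi_\ell=2^\ell\varphi(2^\ell\cdot)$.

\begin{cor}\label{cor:interp}
Suppose that $p=\theta=1$, or that $p\in(1,2]$ and $2\gamma_p<\theta<1$. For every $\ell$-sequence $h$,
\[
\|T[h]\|_{[p]}\lesssim(1+\ell)^3\sup_jw_{j,\ell}^\theta\|h_j\|_{2/\theta}.
\]
\end{cor}
\begin{proof}
The first case is Proposition \ref{prop:weak}. In the second, normalise the supremum to be $1$, and define $p_0\in(1,2]$ by $1/p=\theta/p_0+(1-\theta)/2$. For $0\leq\operatorname{Re}z\leq1$ set
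\[
h_j^z=\varphi_{\ell+1}*\big(h_j|h_j|^{z/\theta-1}\big),
\]
where the bracket is $0$ at the zeros of $h_j$. These functions are uniformly bounded on the strip and depend analytically on $z$, and $h^\theta=h$. Define $T[h^z]$ by the same formula as $T[h]$.

If $\operatorname{Re}z=0$, then $\|h_j^z\|_\infty\lesssim1$, so $\|T[h^z]\|_{[2]}\lesssim1$ by \eqref{eq:LP}. If $\operatorname{Re}z=1$, then $h^z$ is an $(\ell+1)$-sequence and
\[
w_{j,\ell+1}\|h_j^z\|_2\lesssim w_{j,\ell}\|h_j\|_{2/\theta}^{1/\theta}\leq1.
\]
Proposition \ref{prop:weak} and the Marcinkiewicz theorem give $\|T[h^z]\|_{[p_0]}\lesssim(1+\ell)^3$. We conclude by Stein's interpolation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By duality we may assume $p\leq2$. Choose an even smooth $\phi$ supported in $\{1/2\leq|\lambda|\leq2\}$ with $\sum_j\phi(2^{-j}\lambda)=1$ for $\lambda\neq0$. Set
\[
f_j=\phi\,\Phi^{-2}F(2^j\cdot),\qquad h_{j,0}=f_j*\varphi_0,\qquad h_{j,\ell}=f_j*(\varphi_\ell-\varphi_{\ell-1})\quad(\ell\geq1).
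\]
By \eqref{eq:LP}, the functions
\[
F_J=\sum_{\ell=0}^J\sum_{|j|\leq J}(\Phi^2h_{j,\ell})(2^{-j}\cdot)=\sum_{|j|\leq J}\big(\Phi^2\cdot(f_j*\varphi_J)\big)(2^{-j}\cdot)
\]
are uniformly bounded and tend to $F$ almost everywhere. By \eqref{eq:diag}, $F_J(\sqrt\Delta)\to F(\sqrt\Delta)$ strongly on $L^2(G)$. By Fatou's lemma, it suffices to bound $F_J(\sqrt\Delta)$ uniformly in $J$.

For $s>0$, the norm of $f_j$ in the Besov space $B^s_{q,\infty}$ is $O(\|F(2^j\cdot)\chi\|_{L^q_s})$. For functions supported in $[-2,2]$, this space embeds in $B_{r,\infty}^{s-(1/q-1/r)_+}$ for every $r\in[1,\infty]$. Taking $r=2/\theta$, with $\theta$ as in Corollary \ref{cor:interp}, we find
\begin{equation}\label{eq:pieces}
w_{j,\ell}^\theta\|h_{j,\ell}\|_{2/\theta}\lesssim2^{(\nu\theta/2)\min\{\ell,j_+\}}\,2^{\ell(\max\{1/q,\theta/2\}-s)}\,\|F(2^j\cdot)\chi\|_{L^q_s}.
\end{equation}
We use $s=s_0$ for $j\leq0$ and $s=s_\infty$ for $j>0$. We take $\theta/2=\gamma_p$ if $p=1$, and $\theta/2$ close to $\gamma_p$ if $p>1$. By \eqref{eq:thresholds}, the right-hand side of \eqref{eq:pieces} is then $O(2^{-2c\ell}\cN_{q,s_0,s_\infty}(F))$ for some $c>0$.

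By Corollary \ref{cor:interp}, the term of index $\ell$ in $F_J(\sqrt\Delta)$ has $\|\cdot\|_{[p]}$ of size $O(2^{-c\ell}\cN_{q,s_0,s_\infty}(F))$. Summing over $\ell$ proves \eqref{eq:main}. When $p=1$, the summation is done by splitting the height into parts proportional to $2^{-c\ell/2}$.

If $\supp F\subseteq[0,\Lambda]$, then $f_j=0$ unless $2^j\leq2\Lambda$. So the first factor in \eqref{eq:pieces} is $O(\Lambda^{\nu\theta/2})$. Taking $s=s_0$ for all $j$ gives \eqref{eq:compact}.
\end{proof}

\section{Sharpness and Bochner--Riesz means}\label{s:sharp}

In the group case, $\Delta$ acts as $\Delta_\nu$ on functions that are radial in $x$. It is therefore enough to prove lower bounds on $G_\nu$.

\subsection{Imaginary powers of the Bessel operator}

Fix a nonzero real-valued $\phi_1\in C_c^\infty(1/2,2)$. For real $d\geq1$ and $t\geq0$, let $f_t^d$ be the Schwartz function on $X_d$ with Hankel transform $\xi^{-2it}\phi_1(\xi)$, and let $m_t(\xi)=\xi^{-2it}\chi(\xi)$. The following stationary phase estimate is standard.

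\begin{lm}\label{lm:disp}
For $p\in(1,2]$ and $t\geq1$,
\[
\|f_t^d\|_{L^{p'}(X_d)}\lesssim t^{-d\gamma_p},\qquad\|m_t(\sqrt{L_d})\|_{L^p(X_d)\to L^p(X_d)}\gtrsim t^{d\gamma_p}.
\]
\end{lm}
\begin{proof}
We have $f_t^d(x)=\int\xi^{-2it}\phi_1(\xi)\,\mathcal J(x\xi)\,\xi^{d-1}\,\dd\xi$, where $\mathcal J(z)=z^{1-d/2}J_{d/2-1}(z)$ is smooth. For $x\leq1$, integration by parts gives $f_t^d(x)=O(t^{-N})$ for every $N$.

For $x\geq1$, write $\mathcal J(z)=\sum_\pm e^{\pm iz}b_\pm(z)$, with $|b_\pm^{(n)}(z)|\lesssim_nz^{-(d-1)/2-n}$ for $z\geq1/2$. The resulting phases are $\pm x\xi-2t\log\xi$. If $x\leq t/2$, their first derivatives have modulus at least $t/2$, and again $f_t^d(x)=O(t^{-N})$. If $x\geq t/2$, we use that their second derivatives are at least $t/2$. Van der Corput's lemma gives $|f_t^d(x)|\lesssim x^{-(d-1)/2}t^{-1/2}$.

Thus $\|f_t^d\|_\infty\lesssim t^{-d/2}$. Since $\|f_t^d\|_2$ does not depend on $t$, the first estimate follows. The second follows from the first, because $\langle m_t(\sqrt{L_d})f_0^d,f_t^d\rangle=\|f_0^d\|_2^2$.
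\end{proof}

\subsection{A lower bound from reflected waves}

Fix a smooth $\phi_0$ with $\ind_{[-1/2,1/2]}\leq\phi_0\leq\ind_{[-1,1]}$. For a small constant $c>0$ and large $\lambda$, set
\[
W_\lambda(\tau)=\phi_0\Big(\frac{\tau^2/\lambda^2-1}{\epsilon_\lambda}\Big),\qquad\epsilon_\lambda=\frac{c}{\lambda\log\lambda}.
\]

\begin{prop}\label{prop:reflect}
Let $p\in(1,2]$. If $c$ is small enough, then $\|W_\lambda(\sqrt{\Delta_\nu})\|_{[p]}\gtrsim\lambda^{\nu\gamma_p}$ for all large $\lambda$.
\end{prop}
\begin{proof}
Let $R=\log\lambda$. On $(0,\infty)$ the function $W_\lambda$ is supported where $|\tau-\lambda|\leq c/R$, and $\int_0^\infty W_\lambda\simeq c/R$. Set
\[
I=[-2R,-R],\qquad g(v)=e^{i\lambda v}\ind_I(v),\qquad\Psi(\xi,\tau)=\int_I\psi_\tau(\xi e^v)e^{i\lambda v}\,\dd v.
\]
Since $\psi_\tau$ is real-valued, \eqref{eq:diag} gives
\begin{multline}\label{eq:pairing}
\big\langle W_\lambda(\sqrt{\Delta_\nu})(f_0^\nu\otimes g),f_\lambda^\nu\otimes\bar g\big\rangle\\
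=\int_0^\infty W_\lambda(\tau)\int_0^\infty\Psi(\xi,\tau)^2\,\xi^{2i\lambda}\phi_1(\xi)^2\,\dd\mu_\nu(\xi)\,\dd\tau.
\end{multline}

Let $\xi\in[1/2,2]$, $|\tau-\lambda|\leq c/R$ and $v\in I$, so that $\xi e^v\leq2/\lambda$. By \eqref{eq:left} with $\sigma=1/2$ and by \eqref{eq:mellinbd},
\[
\psi_\tau(\xi e^v)=a_\tau\xi^{-i\tau}e^{-i\tau v}+\overline{a_\tau}\xi^{i\tau}e^{i\tau v}+O(\lambda^{-1/2}\log\lambda).
\]
The second term contributes $O(1/\lambda)$ to $\Psi$, and the error term contributes $o(R)$ as $\lambda\to\infty$.

In the first term, $e^{i(\lambda-\tau)v}=1+O(c)$ and $\xi^{-i\tau}=\xi^{-i\lambda}(1+O(c))$. The modulus of $a_\tau$ is constant, and its argument has derivative $\log2+\operatorname{Re}(\Gamma'/\Gamma)(i\tau)=O(R)$. So $a_\tau=a_\lambda(1+O(c))$ as well. Altogether,
\[
\Psi(\xi,\tau)^2\,\xi^{2i\lambda}=R^2a_\lambda^2\,\big(1+O(c)+o(1)\big),
\]
uniformly in $\xi$ and $\tau$.

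For $c$ small and fixed, and $\lambda$ large, \eqref{eq:pairing} therefore has modulus $\gtrsim R^2\int_0^\infty W_\lambda\gtrsim R$. On the other hand, Lemma \ref{lm:disp} gives $\|f_0^\nu\otimes g\|_p\|f_\lambda^\nu\otimes\bar g\|_{p'}\lesssim R\lambda^{-\nu\gamma_p}$. Comparing the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By duality we may assume $p\leq2$. Suppose first that $p>1$. We test \eqref{eq:main} on four families of multipliers, each of supremum norm $1$. Their Sobolev norms are estimated by interpolation between even integer orders. Only $s_0$ matters for multipliers supported in $(0,1/4]$, and only $s_\infty$ for those supported in $[4,\infty)$.

(a) For $F=W_\lambda$ we have $\cN_{q,s_0,s_\infty}(F)\lesssim(\lambda\log\lambda)^{s_\infty-1/q}$. By Proposition \ref{prop:reflect}, $s_\infty\geq1/q+\nu\gamma_p$.

(b) The transplantation result \cite[Lemma 5.4]{MP} states that
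\[
\|m_t(\sqrt{L_{\nu+1}})\|_{L^p\to L^p}\leq\liminf_{r\to0^+}\|m_t(r\sqrt{\Delta_\nu})\|_{[p]}.
\]
Let $F=m_t(r\cdot)$, with $r$ small depending on $t$. Then $\|F(\sqrt{\Delta_\nu})\|_{[p]}\gtrsim t^{(\nu+1)\gamma_p}$ by Lemma \ref{lm:disp}, while $\cN_{q,s_0,s_\infty}(F)\lesssim t^{s_\infty}$. Hence $s_\infty\geq(\nu+1)\gamma_p$.

(c) Let $F=m_t(16\,\cdot)$, so that $\cN_{q,s_0,s_\infty}(F)\lesssim t^{s_0}$. Translations in $u$ are isometries of $L^p(G_\nu)$ and conjugate $\Delta_\nu$ to $-\partial_u^2+\epsilon e^{2u}L_\nu$, for any $\epsilon>0$. As $\epsilon\to0$, these operators converge to $-\partial_u^2$ on finite sums of products of an even Schwartz function of $x$ and a $C_c^\infty$ function of $u$. Such sums form a core for $-\partial_u^2$, so the convergence holds in the strong resolvent sense. Consequently
\[
\|F(\sqrt{\Delta_\nu})\|_{[p]}\geq\big\|F\big(\sqrt{-\partial_u^2}\big)\big\|_{L^p(\RR)\to L^p(\RR)}\gtrsim t^{\gamma_p},
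\]
where the last step uses dilation invariance and Lemma \ref{lm:disp} with $d=1$. Hence $s_0\geq\gamma_p$.

(d) Let $F(\tau)=\phi_0((\tau-1/8)/\epsilon)$ for $\tau\geq0$, with $\epsilon$ small. By duality and interpolation, $\|F(\sqrt{\Delta_\nu})\|_{[p]}\geq\|F(\sqrt{\Delta_\nu})\|_{[2]}=1$. Since $\cN_{q,s_0,s_\infty}(F)\lesssim\epsilon^{1/q-s_0}$, we get $s_0\geq1/q$.

Finally, let $p=1$. If $\|F\|_\infty=1$, the Marcinkiewicz theorem gives $\|F(\sqrt{\Delta_\nu})\|_{[1]}\gtrsim\|F(\sqrt{\Delta_\nu})\|_{[4/3]}^2$. As $\gamma_1=2\gamma_{4/3}$, the four lower bounds remain valid for $p=1$, and so do their consequences.
\end{proof}

\subsection{The Bochner--Riesz index}

\begin{proof}[Proof of Corollary \ref{cor:BR}]
For $F(\tau)=(1-t\tau^2)_+^\delta$ and $s<1+\delta$, the quantity $\cN_{1,s,s}(F)$ is bounded uniformly in $t>0$. The positive assertions follow from \eqref{eq:main} and \eqref{eq:compact} with $q=1$.

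Conversely, suppose that the means of order $\delta$ are uniformly bounded on $L^p(G_\nu)$. By duality we may take $p\leq2$. Write
\[
\phi_0(y)=\int_\RR(s-y)_+^\delta\,\omega(s)\,\dd s,
\]
where $\omega$ is a multiple of the Weyl derivative of order $\delta+1$ of $\phi_0$. The function $\omega$ is supported in $(-\infty,1]$ and is $O((1+|s|)^{-\delta-2})$. Then
\[
W_\lambda(\tau)=\epsilon_\lambda^{-\delta}\int_{-1/\epsilon_\lambda}^1(1+\epsilon_\lambda s)^\delta\Big(1-\frac{\tau^2}{\lambda^2(1+\epsilon_\lambda s)}\Big)_+^\delta\,\omega(s)\,\dd s.
\]
It follows that $\|W_\lambda(\sqrt{\Delta_\nu})\|_{[p]}\lesssim(\lambda\log\lambda)^\delta$. Proposition \ref{prop:reflect} forces $\delta\geq\nu\gamma_p$.
\end{proof}

\end{document}
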